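\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{An asymptotically sharp Chv\'atal--Erd\H{o}s theorem for oriented cycles in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1972, Chv\'atal and Erd\H{o}s proved that a graph is Hamiltonian if its connectivity $\kappa$ is at least its independence number $\alpha$. Jackson and Ordaz conjectured an analog for digraphs, which has recently been established up to a constant factor. We prove that every $n$-vertex digraph with $\kappa\ge\alpha+o(n)$ has a directed Hamilton cycle. This is best possible up to the error term, and it asymptotically confirms a strengthening of the Jackson--Ordaz conjecture for digraphs of linear connectivity. More generally, $\kappa\ge\alpha+s+o(n)$ forces every sufficiently long oriented cycle on at most $n$ vertices with at most $s$ changes of direction. We also prove that linear connectivity and sublinear independence number together force every orientation of a Hamilton cycle. This is a deterministic generalization of a theorem of Araujo, Balogh, Krueger, Piga, and Treglown on randomly perturbed digraphs. The proofs rest on a local form of the Gallai--Milgram argument.
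\end{abstract}

\maketitle

\section{Introduction}

Most of the classical sufficient conditions for a Hamilton cycle in a graph have long had counterparts for digraphs. The following theorem, which compares the connectivity $\kappa(G)$ with the independence number $\alpha(G)$, is a well-known exception.

\begin{theorem}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{thm:CE}
Every graph $G$ on at least three vertices with $\kappa(G)\ge\alpha(G)$ has a Hamilton cycle.
\end{theorem}

Our digraphs have no loops and at most one edge in each direction between two vertices. The \emph{connectivity} $\kappa(D)$ of an $n$-vertex digraph $D$ is the largest $k<n$ such that $D$ remains strongly connected whenever fewer than $k$ vertices are deleted. The \emph{independence number} $\alpha(D)$ is the largest size of a set spanning no edge, and $\alpha_2(D)$ is the largest size of a set spanning no cycle of length $2$. Thus $\alpha(D)\le\alpha_2(D)$, and the gap can be large: a tournament has $\alpha=1$ and $\alpha_2=n$. Theorem~\ref{thm:CE} does not extend verbatim to digraphs, even with $\alpha_2$ in place of $\alpha$, but the following is a long-standing conjecture (see also the survey~\cite{KO}).

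\begin{conjecture}[Jackson and Ordaz~\cite{JO}]\label{conj:JO}
Every digraph $D$ with $\kappa(D)\ge\alpha_2(D)+1$ has a directed Hamilton cycle.
\end{conjecture}

In 1987, Jackson~\cite{J} showed that $\kappa\ge 2^{\alpha_2}(\alpha_2+2)!$ suffices. There has been rapid progress in 2026. Ai and Shi~\cite{AS} obtained a quadratic bound, Li and Ning~\cite{LN} obtained a near-linear one, and the preprint~\cite{linear} shows that $\kappa\ge C\alpha_2$ suffices for an absolute constant $C$. Another preprint~\cite{bounded} finds edge-disjoint Hamilton cycles in highly connected digraphs of bounded independence number. To our knowledge, the conjectured leading constant $1$ was not known even for digraphs whose connectivity is linear in their order.

A second line of research asks for Hamilton cycles with a prescribed orientation. Thomason~\cite{Th} found all non-directed orientations in large tournaments. Degree conditions that force all orientations are given in~\cite{DKMOT,DT,Kelly}, and Taylor~\cite{Taylor} treated robust outexpanders. Building on work of Bohman, Frieze, and Martin~\cite{BFM}, Araujo, Balogh, Krueger, Piga, and Treglown considered randomly perturbed digraphs. Below, $\delta^0(D)$ is the smallest in- or outdegree in $D$, $D(n,p)$ is the binomial random digraph, and a.a.s.\ means with probability tending to $1$.

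\begin{theorem}[Araujo, Balogh, Krueger, Piga, and Treglown~\cite{ABKPT}]\label{thm:ABKPT}
Let $\gamma>0$ and let $C$ be large in terms of $\gamma$. If $D_0$ has $n$ vertices and $\delta^0(D_0)\ge\gamma n$, then a.a.s.\ all orientations of cycles of all lengths $2,\dots,n$ occur in $D_0\cup D(n,C/n)$.
\end{theorem}

Our main result belongs to both lines of research. As in~\cite{ABKPT}, a \emph{swap vertex} of an oriented path or cycle is a vertex of indegree $2$ or of outdegree $2$. We write $s(H)$ for the number of swap vertices of $H$, so directed cycles have $s(H)=0$.

\begin{theorem}\label{thm:main}
For every $\ep>0$ there are $\ell$ and $n_0$ such that the following holds for $n\ge n_0$. If $H$ is an oriented cycle with $\ell<|H|\le n$ and $D$ is an $n$-vertex digraph with
\[
\kappa(D)\ge\alpha(D)+s(H)+\ep n,
\]
then $D$ contains a copy of $H$. In particular, if $\kappa(D)\ge\alpha(D)+\ep n$, then $D$ has a directed Hamilton cycle.
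\end{theorem}

Hence $\kappa\ge(1+o(1))\alpha$ forces a directed Hamilton cycle in every digraph of linear connectivity. This proves Conjecture~\ref{conj:JO} asymptotically for such digraphs, with the smaller parameter $\alpha$ in place of $\alpha_2$. The exact conjecture remains open, and Theorem~\ref{thm:main} gives nothing when $\kappa=o(n)$.

The coefficient of $\alpha(D)$ is best possible. Call a vertex \emph{universal} if it is joined in both directions to all other vertices. Adding $k$ universal vertices to $k+1$ disjoint complete digraphs gives a digraph with $\kappa=\alpha-1$ and no Hamilton cycle of any orientation. The bound $|H|>\ell$ is also needed. If each vertex of a directed $q$-cycle is blown up into a transitive tournament on $n/q$ vertices, then $\kappa=n/q$ and $\alpha\le q$, but no directed cycle is shorter than $q$.

The term $s(H)$ is best possible up to a factor of $6$. To see this, add $k$ universal vertices to $a\ge2$ disjoint directed triangles, so that $\kappa=k$ and $\alpha=a$. Suppose that some oriented Hamilton cycle has $s$ consecutive swap vertices, and that deleting the universal vertices from it leaves $p$ paths. Then $k-p$ of its edges join two universal vertices, and at most $p-a$ triangles are split between several paths. So at most $3(p-a)+2$ of the $s$ consecutive swap vertices lie in triangles, and therefore at most $3(p-a)+3+(k-p)$ of them are universal. It follows that $\kappa\ge\alpha+(s-5)/6$.

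Our second result shows that the orientation no longer matters once the independence number is small.

\begin{theorem}\label{thm:all}
For every $\gamma>0$ there are $\beta>0$, $\ell$, and $n_0$ such that the following holds for $n\ge n_0$. Every $n$-vertex digraph $D$ with $\kappa(D)\ge\gamma n$ and $\alpha(D)\le\beta n$ contains every oriented cycle $H$ with $\ell<|H|\le n$.
\end{theorem}

So, as far as long cycles are concerned, the random edges in Theorem~\ref{thm:ABKPT} are only needed to make the connectivity large and the independence number small. For instance, if $D_0$ already has linear connectivity, then we may add a sparse random graph and let an adversary orient its edges. We also obtain the following form of Theorem~\ref{thm:ABKPT}, in which $D_0$ may depend on the random edges.

\begin{corollary}\label{cor:perturbed}
For every $\gamma>0$ there is a $C$ such that $R=D(n,C/n)$ a.a.s.\ has the following property. For every digraph $D_0$ on $V(R)$ with $\delta^0(D_0)\ge\gamma n$, the digraph $D_0\cup R$ contains every oriented cycle $H$ with $3\le|H|\le n$.
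\end{corollary}

\smallskip
{\bf\noindent Notation.}
We write $|D|$ for the number of vertices of $D$, and $uv$ for the edge directed from $u$ to $v$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. For $*\in\{+,-\}$ we put $N^*(A):=\bigcup_{v\in A}N^*(v)$; this set may meet $A$.

An oriented path $(p_0,\dots,p_k)$ has \emph{startpoint} $p_0$ and \emph{endpoint} $p_k$, and we allow $k=0$. It is \emph{directed} if its edges are $p_0p_1,\dots,p_{k-1}p_k$, and \emph{consistently oriented} if it has no swap vertex. A copy of it \emph{from $u$ to $v$} is one in which $u$ and $v$ play the roles of $p_0$ and $p_k$. A \emph{path cover} of $D$ is a family of disjoint directed paths covering $V(D)$; we also regard it as a spanning subdigraph. A \emph{defect} of an injection $V(P)\to V(D)$ is an edge of $P$ that is not mapped to an edge of $D$ with the same direction. Asymptotic notation refers to $n\to\infty$ with all constants fixed.

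\smallskip
Section~\ref{sec:overview} describes the ideas of the proof, and Section~\ref{sec:ingredients} contains some elementary facts. The central step, a lemma on path covers, is in Section~\ref{sec:cover}. We use it to prove a connecting lemma in Section~\ref{sec:connect} and an absorbing lemma in Section~\ref{sec:absorb}. The two theorems are deduced in Sections~\ref{sec:proofmain} and~\ref{sec:proofall}, and Section~\ref{sec:conc} discusses open problems.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

\subsection{A problem with sparse edges}
A digraph of linear connectivity is dense, but the usual tools for dense digraphs do not apply to it. Two complete digraphs on $n/2$ vertices joined by a perfect matching of $2$-cycles have $\kappa=n/2$, and deleting $n$ edges disconnects them. A small independence number can likewise be due to $O(n)$ edges, as in Theorem~\ref{thm:ABKPT}. So the regularity lemma loses both parts of our hypothesis, and $D$ need not be a robust outexpander in the sense of~\cite{KOT}.

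Hall's theorem gives a spanning collection of disjoint directed cycles as soon as $\kappa\ge\alpha$, and the Gallai--Milgram theorem~\cite{GM} gives a path cover with at most $\alpha$ paths. In both cases the number of pieces may be linear in $n$. Our first task is to reduce it to a constant.

\subsection{A local Gallai--Milgram argument}
Suppose that a smallest path cover $\cP$ has many paths. Let $X$ consist of the vertices that receive many edges from endpoints of $\cP$, and let $Y$ consist of those that send many edges to startpoints of $\cP$. A few new startpoints in $X$ cost nothing, as they can be attached to old endpoints. An endpoint in $Y$ would save a path.

Both $X$ and $Y$ have size at least about $\kappa$, so there are considerably more than $\alpha$ disjoint directed paths $Q_j$ from $X$ to $Y$. We cut $\cP$ so that each $Q_j$ shares its startpoint with a path of the cover, and we try to make that path follow $Q_j$ further and further. This is possible whenever the path has no `tail' beyond its common part with $Q_j$. The Gallai--Milgram argument reduces the number of tails as long as it exceeds $\alpha$. Hence we can always make progress, and eventually some path of the cover ends in $Y$.

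By then we have created linearly many startpoints in $X$, which is far too many. However, the surplus $\ep n$ lets us run the process in a bounded number of rounds, each consisting of disjoint changes of bounded size. The one endpoint in $Y$ then depends on only boundedly many changes, and we carry out just these. The advancing step resembles Pym's proof of the linkage theorem~\cite{Pym}. Tracing one output back through a bounded number of rounds is a standard idea in local algorithms~\cite{PR}.

\subsection{Connecting and absorbing}
The path cover lemma implies that any two vertices are joined by a path of any prescribed orientation and of bounded length. This allows us to use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. As explained in~\cite{ABKPT}, inserting a vertex into an oriented path shifts the roles of all later vertices. Our absorbers avoid shifts by acting on several identically oriented segments of $H$ at once. A vertex may move from one segment to another, but it keeps its position within the segment.

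It then suffices to embed $H$ with few defects. We cut long directed paths into pieces, and join the pieces through common neighbors that play the roles of swap vertices. These neighbors must be set aside first, which accounts for the term $s(H)$.

\section{Connectivity ingredients}\label{sec:ingredients}

\begin{definition}[Good]
Let $0<\ep<1$. An $n$-vertex digraph $D$ is \emph{$\ep$-good} if $\kappa(D)\ge\alpha(D)+\ep n$.
\end{definition}

Reversing all edges preserves this property. We use the following standard facts freely. Parts (iii) and (iv) are consequences of Menger's theorem.

\begin{fact}\label{fact:basic}
Let $D$ be an $n$-vertex digraph with $\kappa(D)\ge k\ge1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $\delta^0(D)\ge k$. Deleting $u$ vertices lowers $\kappa$ by at most $u$ and does not raise $\alpha$.
\item Adding a vertex with at least $k$ in-neighbors and at least $k$ out-neighbors keeps $\kappa\ge k$.
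\item For all $X,Y\subseteq V(D)$ there are $\min\{k,|X|,|Y|\}$ disjoint directed paths from $X$ to $Y$.
\item For all $u,v\in V(D)$ there is a directed path from $u$ to $v$ with at most $n/k+1$ edges.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:expand}
If $D$ is an $n$-vertex $\ep$-good digraph, $\emptyset\ne A\subseteq V(D)$, and $*\in\{+,-\}$, then $|N^*(A)|\ge\min\{n,|A|+\ep n\}$.
\end{lemma}

\begin{proof}
We may assume that $*=+$ and that $B:=V(D)\setminus N^+(A)$ is non-empty. There is no edge from $A$ to $B$. Hence $A\cap B$ is independent, and $D[A\cup B]$ either has one vertex or is not strongly connected. In both cases $|A\cup B|\le n-\kappa(D)$. Thus $|A|+|B|\le n-\kappa(D)+\alpha(D)\le n-\ep n$.
\end{proof}

The next lemma follows from a theorem of Burr~\cite{Burr}. We include the short proof.

\begin{lemma}\label{lem:burr}
If $|D|\ge k^2\alpha(D)>0$, then $D$ contains every oriented path $P$ on $k$ vertices.
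\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. By symmetry, assume that the last edge of $P$ points towards the endpoint. The vertices of outdegree less than $k$ induce a digraph whose underlying graph has average degree at most $2k-2$. By Tur\'an's theorem, there are at most $(2k-1)\alpha(D)$ of them. By induction, the other vertices contain a copy of $P$ without its endpoint. The last vertex of this copy has at least $k$ out-neighbors, so the copy can be extended.
\end{proof}

\section{The path cover lemma}\label{sec:cover}

\begin{definition}[Reducible]
A family $\cG$ of disjoint directed paths in $D$ is \emph{reducible} if its vertex set can be partitioned into $|\cG|-1$ directed paths of $D$, each of which starts at a startpoint of $\cG$ and ends at an endpoint of $\cG$. Such a partition is a \emph{reduction} of $\cG$.
\end{definition}

The usual proof of the Gallai--Milgram theorem (see~\cite[Chapter 19]{BM}) shows that any family of more than $\alpha(D)$ paths is reducible. By taking many steps of that proof at once, we find a small reducible subfamily.

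\begin{lemma}\label{lem:GM}
Let $q,r\ge1$ be integers. Let $\cF$ be a family of at least $\alpha(D)+2q$ disjoint directed paths in $D$, with at most $qr$ vertices in total. Then $\cF$ has a reducible subfamily of size at most $r$.
\end{lemma}

\begin{proof}
We use induction on $r$. The hypotheses cannot hold for $r\le2$, so let $r\ge3$. A maximal set of disjoint edges among the endpoints of $\cF$ leaves an independent set uncovered. Hence there are $q$ disjoint edges $u_1v_1,\dots,u_qv_q$ between endpoints. If some $v_i$ forms a path of $\cF$ on its own, then this path and the path ending at $u_i$ form a reducible family.

Otherwise, delete $v_1,\dots,v_q$ from their paths. By induction, the resulting family has a reducible subfamily $\cG'$ of size at most $r-1$. Fix a reduction of $\cG'$, and let $\cG$ be the subfamily of $\cF$ corresponding to $\cG'$. Exactly one endpoint $w$ of $\cG'$ is not an endpoint of the reduction. For every $v_i$ on $\cG$ whose predecessor in $\cF$ is not $w$, append $v_i$ to this predecessor. If no $v_i$ has predecessor $w$, then we have obtained a reduction of $\cG$.

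So suppose that $w$ is the predecessor of $v_i$. If the path of $\cF$ ending at $u_i$ is not in $\cG$, add it both to $\cG$ and to our new family. Now $u_i$ is an endpoint of the new family, since $u_i\ne w$ and nothing has been appended to $u_i$. Appending $v_i$ to $u_i$ gives a reduction of $\cG$, and $|\cG|\le r$.
\end{proof}

\begin{lemma}[Path cover lemma]\label{lem:cover}
For every $\ep>0$ there is an $M$ such that every $\ep$-good digraph has a path cover with at most $M$ paths.
\end{lemma}

\begin{proof}
Set
\[
d:=\lceil 8/\ep\rceil,\qquad b:=4d^2,\qquad K:=b^{8d^3+3},\qquad M:=3Kd.
\]
Let $D$ be an $n$-vertex $\ep$-good digraph, and write $\alpha:=\alpha(D)$ and $\kappa:=\kappa(D)$. Then $\kappa\ge\alpha+8n/d$. Call a path \emph{short} if it has at most $d$ vertices. In any family of disjoint paths, at most $n/d$ are not short.

Let $\cP$ be a smallest path cover. Suppose for a contradiction that $m:=|\cP|>M$, so that also $n>M$. Let $S$ and $T$ be the sets of startpoints and endpoints of $\cP$, and define
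\[
X:=\{v:|N^-(v)\cap T|\ge3K\},\qquad Y:=\{v:|N^+(v)\cap S|\ge3K\}.
\]
Counting the edges that start in $T$ gives $m\kappa\le m|X|+3Kn$. Thus $|X|\ge\kappa-n/d$, and similarly $|Y|\ge\kappa-n/d$. By Fact~\ref{fact:basic}(iii), there are disjoint short directed paths $Q_1,\dots,Q_k$ from $X$ to $Y$ with
\begin{equation}\label{eq:k}
k\ge\alpha+6n/d.
\end{equation}

A path cover is \emph{admissible} if all its startpoints lie in $S\cup X$. Two path covers \emph{agree} at a vertex if they have the same edges incident with it.

\begin{claim}\label{claim:no}
No admissible path cover that disagrees with $\cP$ at no more than $K$ vertices has an endpoint in $Y$.
\end{claim}

\begin{proof}
Suppose that $\cP^*$ is such a cover, with an endpoint $y\in Y$. Let $X^*$ be the set of its startpoints outside $S$. Then $X^*\subseteq X$, $|X^*|\le K$, and $|\cP^*|\le m+|X^*|$. Call a path \emph{spare} if it belongs to both $\cP$ and $\cP^*$ and does not contain $y$. All but at most $K+1$ paths of $\cP$ are spare.

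For each $x\in X^*$ choose a spare path ending in $N^-(x)$, and for $y$ choose a spare path starting in $N^+(y)$. By the definitions of $X$ and $Y$, these paths can be chosen to be distinct. Add the corresponding $|X^*|+1$ edges to $\cP^*$. Each chosen spare path meets only one new edge, so no cycle is formed. We obtain a path cover with at most $m-1$ paths, a contradiction.
\end{proof}

We define three kinds of \emph{moves} on an admissible path cover $\cR$. Each move has a set of vertices called its \emph{support}.
\begin{enumerate}[label={(M\arabic*)}]
\item Delete an edge $ux$ of $\cR$ with $x\in X$. The support is $\{u,x\}$.
\item Take a short path $R\in\cR$ with endpoint $v$, and a vertex $z\in N^+(v)\setminus V(R)$. Delete the edge of $\cR$ entering $z$, if there is one, and add $vz$. The support consists of $V(R)$, $z$, and the predecessor of $z$ in $\cR$, if there is one.
\item Take at most $2d$ paths of $\cR$, each with at most $2d$ vertices. Replace them with disjoint directed paths that cover the same vertices and have the same startpoints. The support is the set of these vertices.
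\end{enumerate}
Each move produces an admissible path cover. Its support has size at most $b$ and contains both ends of every edge that is added or deleted. Crucially, a move on $\cR$ is also a move on any admissible path cover that agrees with $\cR$ on the support. In particular, moves on $\cR$ with pairwise disjoint supports can be performed together. We call this a \emph{round}.

\begin{claim}\label{claim:local}
Suppose that $\cR$ is obtained from $\cP$ in $i$ rounds, and let $W\subseteq V(D)$. Then there are a set $W^*\supseteq W$ with $|W^*|\le b^i|W|$ and an admissible path cover that agrees with $\cR$ on $W$ and with $\cP$ outside $W^*$.
\end{claim}

\begin{proof}
For $i=0$ take $W^*=W$ and the cover $\cP$. For $i\ge1$, consider the moves of the last round whose supports meet $W$. Let $W'$ be the union of $W$ and these supports. The supports are disjoint, so $|W'|\le b|W|$. By induction, there are $W^*\supseteq W'$ with $|W^*|\le b^i|W|$ and an admissible path cover that agrees with $\cP$ outside $W^*$, and on $W'$ agrees with the cover obtained after $i-1$ rounds. We can perform the moves under consideration on this cover. The result agrees with $\cR$ on $W$, and nothing has changed outside $W'$.
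\end{proof}

By Claim~\ref{claim:no}, and by Claim~\ref{claim:local} applied to a single vertex, we reach a contradiction if we can create an endpoint in $Y$ in at most $8d^3+3$ rounds.

The edges of $\cP$ can be split into two matchings. So two rounds of moves (M1) turn the startpoint of every $Q_j$ into a startpoint of the cover. From now on we maintain, for each $j$, a non-empty initial segment $Q_j'$ of $Q_j$ that is also an initial segment of a path $R_j$ of the current cover. At first, $Q'_j$ is a single vertex. The paths $R_j$ are distinct, since their startpoints are. We call $R_j-V(Q_j')$ the \emph{tail} of $j$, and we call $j$ \emph{bare} if its tail is empty. Set $g:=\lfloor n/(2d^2)\rfloor$ and $q:=\lfloor n/d\rfloor$. We alternate between the following two steps.

\smallskip
\emph{Step 1: ensure that at least $g$ indices are bare.}
Suppose that fewer than $g$ indices are bare. By~\eqref{eq:k}, at least $\alpha+4n/d$ tails are non-empty and short. We apply Lemma~\ref{lem:GM} repeatedly with $r=2d$, noting that $2dq\ge n$, to find $g$ disjoint reducible families, each consisting of at most $2d$ of these tails. This is possible because at most $2dg\le n/d$ tails are used in total, so at least $\alpha+2q$ always remain.

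Replace each of these families with a reduction. Every new path starts where some old tail started, so it can be attached to the same $Q'_j$ by the same edge. This is a round of moves (M3), and it makes one index in each family bare.

\smallskip
\emph{Step 2: advance.}
If $Q'_j=Q_j$ for some bare $j$, then $R_j$ ends in $Y$ and we stop. Otherwise, for each bare $j$, let $z_j$ be the vertex following $Q'_j$ on $Q_j$. Consider the move (M2) with $R=R_j=Q'_j$ and $z=z_j$. Its support consists of vertices of $Q_j$ and possibly the predecessor of $z_j$. So each of these supports has size at most $d+1$, and each vertex lies in at most two of them. We can therefore greedily choose at least $g/(d+2)\ge n/(4d^3)$ of these moves with disjoint supports.

Perform this round, and add $z_j$ to $Q'_j$ for each chosen $j$. Each deleted edge entered a vertex that belonged to no $Q'_i$. Hence every $Q'_i$ is still an initial segment of a path of the cover.

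\smallskip
Since $\sum_j|Q'_j|\le n$, we advance at most $4d^3$ times. So we stop after at most $2+2\cdot4d^3+1$ rounds, as required.
\end{proof}

\section{The connecting lemma}\label{sec:connect}

Lemma~\ref{lem:expand} easily gives walks of any prescribed orientation between two vertices. To obtain paths, we first show that short paths also expand.

\begin{lemma}\label{lem:pathexpand}
For all $\ep>0$ and $r\in\mathbb N$ there is a $\delta>0$ such that the following holds for large $n$. Let $D$ be an $n$-vertex $\ep$-good digraph, and let $A\subseteq V(D)$ with $|A|\ge\ep n$. Let $Q$ be an oriented path that either is consistently oriented with between $1$ and $r$ edges, or has exactly two edges. Then the set $B$ of endpoints of copies of $Q$ starting in $A$ satisfies
\[
|B|\ge\min\{|A|+\delta n,\,(1-\ep)n\}.
\]
\end{lemma}

\begin{proof}
We may assume that $r\ge2$. Set $\delta:=\ep/(8(r+2))$.

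Suppose first that $Q$ has two edges and a swap vertex, say of indegree $2$. A vertex of $N^-(N^+(A))$ lies in $B$ unless it belongs to $A$ and shares no out-neighbor with any other vertex of $A$. There are at most $1/\ep$ such exceptions, so the result follows from Lemma~\ref{lem:expand}.

By symmetry, we may now assume that $Q$ is directed. Let $\cQ$ be a largest family of at most $4\delta n$ disjoint copies of $Q$ from $V(D)\setminus A$ to $B$. Let $D':=D-V(\cQ)$. For each path in $\cQ$, add to $D'$ a new vertex, whose in-neighbors are those of the startpoint in $D'$ and whose out-neighbors are those of the endpoint in $D'$. By Fact~\ref{fact:basic}, the resulting digraph has connectivity at least $\kappa(D)-(r+1)|\cQ|$ and independence number at most $\alpha(D)+|\cQ|$. So it is $\ep/2$-good.

Lemma~\ref{lem:cover} now yields a path cover of $D$ with $O(1)$ paths that contains each member of $\cQ$ as a subpath. Moving $|Q|-1$ steps along this cover is injective where it is defined. It sends all but $O(1)$ vertices of $A$, and all startpoints of $\cQ$, into $B$. Thus
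\[
|B|\ge|A|+|\cQ|-O(1).
\]

Suppose that the lemma fails. Then $|\cQ|<2\delta n$ and $|B|<(1-\ep)n$. Hence $|V(\cQ)|\le\ep n/4$, so $D'$ is $\ep/2$-good, and both $B_1:=V(D')\cap B$ and $B_2:=V(D')\setminus B$ are non-empty. By the maximality of $\cQ$, a copy of $Q$ in $D'$ ends in $B$ if and only if it starts in $A$.

It follows that no vertex $x$ of $D'$ has out-neighbors $y_1\in B_1$ and $y_2\in B_2$. Otherwise, we could greedily extend backwards from $x$, avoiding $y_1$ and $y_2$, and obtain copies of $Q$ in $D'$ that have the same startpoint and end at $y_1$ and $y_2$. So the in-neighborhoods of $B_1$ and $B_2$ in $D'$ are disjoint and non-empty. By Lemma~\ref{lem:expand}, their sizes exceed $|B_1|$ and $|B_2|$ respectively. This is impossible, since $|B_1|+|B_2|=|D'|$.
\end{proof}

\begin{lemma}[Connecting lemma]\label{lem:connect}
For every $\ep>0$ there is an even $\ell=\ell(\ep)$ such that the following holds for large $n$. Let $D$ be an $n$-vertex $\ep$-good digraph, let $u,v\in V(D)$ be distinct, and let $U\subseteq V(D)$ with $|U|\le\ep n/2$. Then every oriented path $P$ with between $\ell$ and $\ep n/4$ edges has a copy in $D$ from $u$ to $v$ with no internal vertex in $U$.
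\end{lemma}

\begin{proof}
All but the last $\ell$ edges of $P$ can be embedded greedily from $u$, avoiding $U\cup\{v\}$. Moreover, deleting at most $3\ep n/4$ vertices from $D$ leaves an $\ep/4$-good digraph. So, after replacing $\ep$ with $\ep/4$, we may assume that $U=\emptyset$ and $P=(p_0,\dots,p_\ell)$.

Set $d:=\lceil2/\ep\rceil+1$ and $r:=d(d+2)$. Let $\delta$ be given by Lemma~\ref{lem:pathexpand} for $\ep/4$ and $r$, and let $\ell\ge(\lceil2/\delta\rceil+2)(r+4)$ be even.

\smallskip
\textbf{Case 1:} \emph{$P$ has a consistently oriented subpath with $r$ edges.}
Embed the parts of $P$ before and after this subpath greedily, starting from $u$ and from $v$. It remains to find a directed path with exactly $r$ edges from a given vertex $u'$ to a given vertex $v'$, avoiding $O(1)$ vertices. All vertices below are chosen among those not yet used. As we use only $O(1)$ vertices, Fact~\ref{fact:basic}(iv) always lets us join two given vertices by a directed path with at most $d$ edges.

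Every vertex has more than $\alpha(D)$ unused out-neighbors, and these span an edge. So we can find $d$ disjoint triangles with edges $x_iy_i$, $y_iz_i$, and $x_iz_i$ for $i\in[d]$. Join each $z_i$ to $x_{i+1}$, where $x_{d+1}:=v'$. For some $h\le d(d+1)$, the resulting structure contains directed paths from $x_1$ to $v'$ of each length $h,h+1,\dots,h+d$. Greedily take a directed path with $r-h-d$ edges starting at $u'$, and join its endpoint to $x_1$, say by a path with $j\le d$ edges. Finish with the path of length $h+d-j$.

\smallskip
\textbf{Case 2:} \emph{$P$ has no such subpath.}
For $i\in[\ell]$, let $A_i$ be the set of vertices $w\ne u$ with the following property: for every $F\subseteq V(D)\setminus\{u,w\}$ with $|F|\le\ell-i$, there is a copy of $(p_0,\dots,p_i)$ from $u$ to $w$ in $D-F$. Then $|A_1|\ge\ep n$.

If $i<\ell$ and $|A_i|\ge(1-\ep/2)n$, then $A_{i+1}=V(D)\setminus\{u\}$. Indeed, given $w$ and $F$, we can choose a suitable neighbor of $w$ in $A_i\setminus F$ and reach it avoiding $F\cup\{w\}$. So to show that $v\in A_\ell$, it suffices to find one $i<\ell$ with $|A_i|\ge(1-\ep/2)n$.

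\begin{claim}\label{claim:grow}
Let $1\le i\le j\le\ell-2$ and $Q:=(p_i,\dots,p_j)$. Suppose that $p_{j+1}$ is a swap vertex and that $|A_i|\ge\ep n/2$. If $j=i$, then $|A_{j+2}|\ge|A_i|-o(n)$. If $Q$ is as in Lemma~\ref{lem:pathexpand}, then
\[
|A_{j+2}|\ge\min\{|A_i|+\delta n,\,(1-\ep/4)n\}-o(n).
\]
\end{claim}

\begin{proof}
Let $\cQ$ be a maximal family of copies of $Q$ that start in $A_i$ and have distinct endpoints, such that each vertex lies in at most $\lfloor\sqrt n\rfloor$ of them. Let $B$ be the set of their endpoints. Let $W$ be the set of vertices that lie in exactly $\lfloor\sqrt n\rfloor$ of them, so $|W|=O(\sqrt n)$. By maximality, every copy of $Q$ in $D-W$ that starts in $A_i$ ends in $B$. Hence $|B|$ satisfies the claimed bound: this is trivial if $j=i$, and otherwise follows from Lemma~\ref{lem:pathexpand} applied to $D-W$. It remains to show that $|B\setminus A_{j+2}|=o(n)$.

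By symmetry, assume that $p_{j+1}$ has indegree $2$. Let $Z$ be the set of vertices with at least $n^{2/3}$ in-neighbors in $B$. At most $n^{5/3}$ edges go from $B$ to $V(D)\setminus Z$. So all but $O(n^{2/3})$ vertices $w\in B\setminus\{u\}$ have at least $\ep n/2$ out-neighbors in $Z$.

Fix such a vertex $w$, and let $F\subseteq V(D)\setminus\{u,w\}$ with $|F|\le\ell-j-2$. Choose $z\in N^+(w)\cap Z$ outside $F\cup\{u\}$. Only $O(\sqrt n)$ members of $\cQ$ meet $F\cup\{u,w,z\}$, so some $Q'\in\cQ$ avoids this set and ends at an in-neighbor of $z$. Let $a\in A_i$ be the startpoint of $Q'$. The set $F\cup\{w,z\}\cup(V(Q')\setminus\{a\})$ has size at most $\ell-i$, so it is avoided by some copy of $(p_0,\dots,p_i)$ from $u$ to $a$. Continuing this copy along $Q'$, then to $z$, and then to $w$ shows that $w\in A_{j+2}$.
\end{proof}

Now let $i<\ell-r-4$ with $\ep n\le|A_i|<(1-\ep/2)n$. We apply Claim~\ref{claim:grow} as follows.
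\begin{itemize}
\item If $p_{i+1}$ is not a swap vertex, let $p_{j+1}$ be the first swap vertex after it. Then $Q$ is consistently oriented and has between $1$ and $r$ edges.
\item If $p_{i+1}$ and $p_{i+3}$ are swap vertices, take $j=i+2$.
\item If $p_{i+1}$ is a swap vertex and $p_{i+3}$ is not, take $j=i$. Then apply the first case with $i+2$ in place of $i$.
\end{itemize}
In each case we find $i'\le i+r+4$ with $|A_{i'}|\ge\min\{|A_i|+\delta n/2,\,(1-\ep/2)n\}$. Starting from $i=1$, we reach the required index after at most $\lceil2/\delta\rceil$ repetitions.
\end{proof}

\section{The absorbing lemma}\label{sec:absorb}

In this section, $\ell=\ell(\ep)$ is the even integer given by Lemma~\ref{lem:connect}.

\begin{definition}[Accepting pair]
A pair $(X,X')$ of disjoint vertex sets \emph{accepts} a vertex $v$ if each of $X$ and $X'$ contains both an in-neighbor and an out-neighbor of $v$.
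\end{definition}

We first construct a local absorber that can take in any one vertex accepted by a given pair.

\begin{lemma}\label{lem:localabs}
Let $\ep>0$ and $t\ge2$, set $r:=(t-1)\ell+1$, and let $n$ be large. Let $D$ be an $n$-vertex $\ep$-good digraph, and let $X,X',U\subseteq V(D)$ be disjoint with $|X|=|X'|=t$ and $|U|\le\ep n/4$. Let $P=(p_0,\dots,p_{\ell+3})$ be an oriented path. Then there are a set $A$ of size $r|P|-1$ with $X\cup X'\subseteq A\subseteq V(D)\setminus U$, and distinct $a_1,\dots,a_r,b_1,\dots,b_r\in A$, with the following property. For every $v\notin A$ accepted by $(X,X')$, the set $A\cup\{v\}$ can be partitioned into $r$ copies of $P$, the $j$th of which goes from $a_j$ to $b_j$.
\end{lemma}

\begin{proof}
We construct disjoint layers $V_0,\dots,V_{\ell+3}$, where the vertices of $V_i$ will play the role of $p_i$. New vertices are always chosen outside $U\cup X\cup X'$ and distinct from all earlier ones.

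Fix $x_1\in X$. Use Lemma~\ref{lem:connect} to join $x_1$ to each other vertex of $X$ by a path with $\ell$ edges, whose vertices we assign alternately to $V_0$ and $V_1$, with $X\subseteq V_0$. We require every edge of these paths to be oriented between $V_0$ and $V_1$ like the edge between $p_0$ and $p_1$. The paths form a tree $T$ with $h+1$ vertices in $V_0$ and $h$ vertices in $V_1$, where $h:=(t-1)\ell/2$. For every $x\in X$, the graph $T-x$ splits into $t-1$ paths on $\ell$ vertices, and so has a perfect matching.

In the same way, construct a tree $T'$ for $X'$, with $V_2$ and $p_2$ in place of $V_0$ and $p_0$. Give each vertex of $V(T)\cap V_1$ a new neighbor of its own in $V_2$, and each vertex of $V(T')\cap V_1$ a new neighbor of its own in $V_0$, with the edges oriented as in $P$. Now $|V_0|=|V_2|=2h+1=r$ and $|V_1|=r-1$.

The available vertices span $\Omega(n^2)$ edges. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, they contain disjoint $r$-sets $V_{\ell+2}$ and $V_{\ell+3}$ with all edges between them in the direction of the last edge of $P$. Use Lemma~\ref{lem:connect} to join $V_2$ to $V_{\ell+2}$ by $r$ disjoint copies of $(p_2,\dots,p_{\ell+2})$; this defines the remaining layers. Let $A$ be the union of all layers, and write $V_0=\{a_1,\dots,a_r\}$ and $V_{\ell+3}=\{b_1,\dots,b_r\}$.

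Suppose that $v\notin A$ is accepted. Choose $x\in X$ and $x'\in X'$ such that $(x,v,x')$ is a copy of $(p_0,p_1,p_2)$. This path, the perfect matchings of $T-x$ and $T'-x'$, and the edges to the new neighbors form $r$ disjoint copies of $(p_0,p_1,p_2)$ from $V_0$ to $V_2$. Extend them to $V_{\ell+2}$ along the fixed paths. Whichever vertex of $V_{\ell+2}$ is reached from $a_j$, we can continue from it to $b_j$.
\end{proof}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
For every $\ep>0$ there is a $\mu>0$ such that the following holds for large $n$, where $m:=\lfloor\mu n\rfloor$. Let $D$ be an $n$-vertex $\ep$-good digraph, and let $H$ be an oriented cycle with $|H|\ge\ep n/4$. Then there are a subpath $P$ of $H$ with $|P|\le\ep n/8$, a set $A\subseteq V(D)$ of size $|P|-m$, and $a,b\in A$ such that, for every $m$-set $L\subseteq V(D)\setminus A$, there is a copy of $P$ in $D[A\cup L]$ from $a$ to $b$.
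\end{lemma}

\begin{proof}
Choose $t\ge2$ with $4(1-\ep/2)^t\le1/100$. Let $r:=(t-1)\ell+1$ and $\mu:=\ep/(64r(2\ell+3))$.

We first choose pairwise disjoint $t$-sets $X_i,X_i'$ for $i\in[4m]$, one pair at a time. In total they use at most $\ep n/8$ vertices. A uniformly random pair of disjoint unused $t$-sets fails to accept a given vertex with probability at most $1/100$. By Markov's inequality, it accepts at least $9n/10$ vertices with probability at least $9/10$. We choose $(X_i,X_i')$ at random conditioned on this event. Whatever the earlier choices were, it then fails to accept a given vertex with probability at most $1/90$. Finally, let $W$ be a random $3m$-subset of the unused vertices. Each pair accepts at least $7/8$ of the unused vertices. By Chernoff's bound and a union bound, we can fix an outcome such that
\begin{enumerate}[label={(A\arabic*)}]
\item every vertex of $D$ is accepted by at least $2m$ of the pairs;
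\item every pair accepts at least $2m$ vertices of $W$.
\end{enumerate}

Let $P$ be a subpath of $H$ consisting of $(4m+2^{\ell+3})r$ \emph{segments} with $\ell+3$ edges each, where consecutive segments are joined by subpaths with $\ell$ edges. Then $|P|\le\ep n/8$. A segment has at most $2^{\ell+3}$ possible orientations, so we can find $4m$ disjoint groups of $r$ identically oriented segments.

For each $i\in[4m]$ in turn, apply Lemma~\ref{lem:localabs} to $(X_i,X_i')$ and the orientation of the $i$th group, obtaining a set $A_i$. This fixes the images of the startpoint and endpoint of each segment in the group. Embed the ungrouped segments greedily, and then embed the subpaths between segments using Lemma~\ref{lem:connect}. At each stage we avoid all other vertices chosen so far, including $W$ and the remaining pairs. There are at most $|P|$ such vertices.

Let $A$ be the set of all chosen vertices, so $|A|=|P|-4m+|W|=|P|-m$. Let $a$ and $b$ be the images of the startpoint and endpoint of $P$. Given $L$, consider the bipartite graph that joins each of the $4m$ pairs to the vertices of $W\cup L$ that it accepts. By (A1) and (A2), it has minimum degree at least $2m$, and so it has a perfect matching. Using each $A_i$ to absorb the vertex matched to $(X_i,X'_i)$ completes the copy of $P$.
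\end{proof}

We can now reduce both theorems to finding embeddings with few defects.

\begin{lemma}\label{lem:transfer}
For every $\ep>0$ there is an $\eta>0$ such that the following holds for large $n$. Let $D$ be an $n$-vertex $\ep$-good digraph, and let $H$ be an oriented cycle with $\ell<|H|\le n$. Suppose that for every $U\subseteq V(D)$ with $|U|\le\ep n/2$, every subpath of $H$ on at most $n-|U|$ vertices has an injection into $D-U$ with at most $\eta n$ defects. Then $D$ contains a copy of $H$.
\end{lemma}

\begin{proof}
If $|H|\le\ep n/4$, embed one edge of $H$ and apply Lemma~\ref{lem:connect} to the rest. Otherwise, let $\mu,m,P,A,a,b$ be given by Lemma~\ref{lem:absorb}.

Consider distinct vertices $u,v$ and an oriented path $Q$ with between $\ell$ and $2\ell$ edges. Lemma~\ref{lem:connect} gives $\lfloor\ep n/(8\ell)\rfloor$ copies of $Q$ from $u$ to $v$ whose interiors are disjoint from each other and from $A$. Put each vertex outside $A$ into a set $R$ independently with probability $\mu/2$, and let $\rho:=\ep(\mu/2)^{2\ell}/(20\ell)$. By Chernoff's bound, there is an outcome in which $|R|\le m$ and, for each of the $O(n^2)$ choices of $(u,v,Q)$, at least $\rho n$ of these copies have their interior in $R$. Enlarge $R$ to an $m$-subset of $V(D)\setminus A$, and set $\eta:=\rho/(4\ell)$.

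Since $|A\cup R|=|P|\le\ep n/8$, the path $H-V(P)$ has an injection into $D-(A\cup R)$ with at most $\eta n$ defects. Let $P'$ be the path formed by the edges of $H$ outside $P$. Extend the injection to $P'$ by mapping the startpoint and endpoint of $P$ to $a$ and $b$. Partition the edges of $P'$ into subpaths with between $\ell$ and $2\ell$ edges. At most $\eta n+2$ of these contain a defect. Re-embed each of them in turn, keeping the images of its two ends and taking its interior from unused vertices of $R$. This is possible because fewer than $2\ell(\eta n+2)<\rho n$ vertices of $R$ are used.

We now have a copy of $P'$. Let $L$ consist of the unused vertices of $R$ and the vertices released during the re-embedding. Then $|L|=m$, so $D[A\cup L]$ contains a copy of $P$ from $a$ to $b$. Together, the two paths form a copy of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

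The next lemma supplies the approximate embedding. Its use of random offsets is in the spirit of the randomized embedding method of H\"aggkvist and Thomason~\cite{HT}.

\begin{lemma}\label{lem:approx}
Let $\ep,\eta>0$ and let $n$ be large. Let $P$ be an oriented path on at most $n$ vertices, and let $D$ be an $n$-vertex digraph with $\kappa(D)\ge\alpha(D)+s(P)+\ep n$. Then there is an injection $V(P)\to V(D)$ with at most $\eta n$ defects.
\end{lemma}

\begin{proof}
We may assume that $\eta\le\ep$. By extending $P$ without creating swap vertices, we may also assume that $|P|=n$.

\smallskip
\emph{Step 1: reduction to copies of a bounded forest.}
Set $k:=\lceil8/\eta\rceil$ and $m:=\lfloor\eta n/(2^{k+3}k)\rfloor$. Take $\lfloor n/k\rfloor$ disjoint $k$-vertex subpaths of $P$, and form as many disjoint groups of $m$ identically oriented subpaths as possible. Let $F$ be the disjoint union of one path from each group, and let $f:=|F|=O(1)$. Then $P$ contains $m$ disjoint copies of $F$. They cover all but at most $2^kmk+k\le\eta n/4$ vertices of $P$, and all but at most $\eta n/4+n/k\le\eta n/2$ of its edges.

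Let $J$ be a maximal set of pairwise non-adjacent swap vertices of $F$. Write $J^+$ and $J^-$ for the sets of its vertices of indegree $2$ and of outdegree $2$, respectively. Every swap vertex outside $J$ has a neighbor in $J$, so each component of $F-J$ is consistently oriented. We can therefore list $V(F)\setminus J$ as $w_1,\dots,w_q$ so that every edge of $F-J$ has the form $w_iw_{i+1}$.

Let $D_1$ be an induced subdigraph of $D$ on a set $V$ of $mf$ vertices. From now on, degrees and neighborhoods refer to $D_1$. Since $m|J|\le s(P)$, we have
\begin{equation}\label{eq:D1}
\kappa(D_1)\ge\alpha(D_1)+m|J|+3\ep n/4.
\end{equation}
It suffices to map $m$ disjoint copies of $F$ bijectively to $V$ with at most $m+o(n)\le\eta n/2$ defects.

\smallskip
\emph{Step 2: a fixed point.}
The vertices that play roles in $J$ must be spread over the neighborhoods of the vertices that do not. Let $\mathcal Z$ be the set of $z\in[0,1]^V$ with $\sum_vz(v)=mq$. For $z\in\mathcal Z$ and $*\in\{+,-\}$, define
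\[
y^*(v):=\frac1q\sum_{u:\,v\in N^*(u)}\frac{z(u)}{d^*(u)}.
\]
Then $\sum_vy^*(v)=m$ and $0\le y^*(v)\le m/\kappa(D_1)$. By~\eqref{eq:D1}, the function $1-|J^+|y^+-|J^-|y^-$ takes values in $[\ep/2,1]$, and its values sum to $mf-m|J|=mq$. This defines a continuous map from the compact convex set $\mathcal Z$ to itself. By Brouwer's theorem, we can choose $z$ so that
\begin{equation}\label{eq:fixed}
z(v)+|J^+|y^+(v)+|J^-|y^-(v)=1\qquad\text{for all }v\in V.
\end{equation}
In particular, $z(v)\ge\ep/2$ and hence $y^*(v)\ge\ep^2/(4q)$ for all $v$. Put $\omega^*(u,v):=1/(d^*(u)y^*(v))$ if $v\in N^*(u)$, and $\omega^*(u,v):=0$ otherwise. All these weights are $O(1/n)$, and
\begin{equation}\label{eq:weights}
\sum_vy^*(v)\,\omega^*(u,v)=1\quad\text{for all }u,\qquad\quad\sum_uz(u)\,\omega^*(u,v)=q\quad\text{for all }v.
\end{equation}

\smallskip
\emph{Step 3: assigning roles.}
We choose disjoint sets $V_x\subseteq V$ for $x\in V(F)$. First, independently for each $v\in V$, put $v$ into a set $V'$ with probability $z(v)$, and into $V_j$ with probability $y^*(v)$ for each $*\in\{+,-\}$ and $j\in J^*$. These probabilities sum to $1$ by~\eqref{eq:fixed}. By~\eqref{eq:weights}, Hoeffding's inequality, and a union bound, there is an outcome such that, uniformly for all $*$, all $j\in J^*$, and all $u,v\in V$,
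\begin{equation}\label{eq:first}
|V_j|=m+o(n),\qquad\sum_{v'\in V_j}\omega^*(u,v')=1+o(1),\qquad\sum_{u'\in V'}\omega^*(u',v)=q+o(1).
\end{equation}

By~\eqref{eq:D1}, the digraph $D_1[V']$ is $\ep/2$-good. So by Lemma~\ref{lem:cover} it has a path cover with $O(1)$ paths. Cut these paths into $m+o(n)$ directed paths on $q$ vertices, called \emph{blocks}, which cover all but $O(1)$ vertices of $V'$. For each block $(v_1,\dots,v_q)$, independently choose a uniformly random $\theta\in\mathbb Z_q$, and put each $v_i$ into $V_{w_{i+\theta}}$, with indices taken modulo $q$.

For each $w\in V(F)\setminus J$, every block has exactly one vertex in $V_w$, and this vertex is uniformly distributed in the block. By~\eqref{eq:first} and Hoeffding's inequality, we can fix an outcome such that, uniformly for all $*$, all $w\in V(F)\setminus J$, and all $v\in V$,
\begin{equation}\label{eq:second}
|V_w|=m+o(n),\qquad\sum_{u'\in V_w}\omega^*(u',v)=1+o(1).
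\end{equation}

\smallskip
\emph{Step 4: matchings.}
For each edge of $F$ we find a matching in $D_1$, with the correct direction, between the two corresponding sets. Suppose first that the edge joins $w\notin J$ and $j\in J^*$. By~\eqref{eq:first} and~\eqref{eq:second}, the weights $\omega^*$, scaled by $1-o(1)$, form a fractional matching of total weight $m-o(n)$ between $V_w$ and $V_j$. By K\"onig's theorem, there is a matching of size $m-o(n)$.

For the edges of $F-J$, we use edges of the blocks. A block supplies an edge from $V_{w_i}$ to $V_{w_{i+1}}$ unless its last vertex lies in $V_{w_i}$. So each block fails for at most one edge of $F-J$.

Finally, reassign $o(n)$ vertices so that the sets $V_x$ partition $V$ and each has size exactly $m$, and discard the matching edges at reassigned vertices. Complete each matching to a perfect matching by adding arbitrary pairs. In total we add at most $m+o(n)$ pairs. As $F$ is a forest, these perfect matchings form $m$ disjoint copies of $F$, in which only the added pairs can be defects.
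\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\ep$, let $\ell$ and $\eta$ be as in Lemma~\ref{lem:transfer}, and let $n$ be large. The digraph $D$ is $\ep$-good. If $|U|\le\ep n/2$ and $P$ is a subpath of $H$, then
\[
\kappa(D-U)\ge\alpha(D-U)+s(P)+\ep|D-U|/2.
\]
So Lemma~\ref{lem:approx}, applied to $D-U$ with $\ep/2$ in place of $\ep$, verifies the hypothesis of Lemma~\ref{lem:transfer}. Hence $D$ contains a copy of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:proofall}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\ep:=\gamma/2$, and let $\ell$ and $\eta$ be as in Lemma~\ref{lem:transfer}. Set $k:=\lceil4/\eta\rceil$ and $\beta:=\min\{\ep,\eta/(4k^2)\}$. Then $D$ is $\ep$-good.

Let $|U|\le\ep n/2$, and let $P$ be an oriented path on at most $n-|U|$ vertices. Split $V(P)$ into consecutive subpaths on $k$ vertices, where the last may be shorter. By Lemma~\ref{lem:burr}, we can embed these disjointly into $D-U$, one after another, as long as at least $k^2\alpha(D)$ vertices of $D-U$ are unused. Fewer than $k^2\alpha(D)\le\eta n/4$ vertices of $P$ then remain, and we map them to unused vertices arbitrarily. There are at most $n/k+\eta n/4\le\eta n$ defects, so Lemma~\ref{lem:transfer} completes the proof.
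\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perturbed}]
Let $\beta\le\gamma/4$ and $\ell$ be given by Theorem~\ref{thm:all} for $\gamma/2$. Set $t:=\lfloor\beta n/2\rfloor$ and $C:=8/\beta^2$. Since $4^n(1-C/n)^{t^2}=o(1)$, a.a.s.\ $R$ has an edge from $A$ to $B$ for all disjoint $t$-sets $A$ and $B$. Assume this, and let $D:=D_0\cup R$. Then $\alpha(D)<2t\le\beta n$.

Suppose that $|Z|<\gamma n/2$ and that $D-Z$ is not strongly connected. Then its vertex set splits into non-empty sets $A$ and $B$ with no edge from $A$ to $B$. The semi-degree condition gives $|A|,|B|\ge\gamma n/2\ge t$, a contradiction. So $\kappa(D)\ge\gamma n/2$, and Theorem~\ref{thm:all} gives every $H$ with $\ell<|H|\le n$.

If $3\le|H|\le\ell$, embed all but two adjacent vertices of $H$ greedily. The two missing vertices have disjoint sets of $t$ candidates each, and $R$ supplies an edge between these sets in the required direction.
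\end{proof}

\section{Concluding remarks}\label{sec::conc}\label{sec:conc}

Theorem~\ref{thm:main} also shows how connectivity improves the Gallai--Milgram bound. Thomass\'e~\cite{Thomasse} proved that a strongly connected digraph with $\alpha\ge2$ has a path cover with at most $\alpha-1$ paths. Given any $n$-vertex digraph, add $\max\{\alpha-\kappa,0\}+\lceil\ep n\rceil$ universal vertices and apply Theorem~\ref{thm:main}. This shows that there is a path cover with at most $\max\{\alpha-\kappa,0\}+o(n)$ paths, which is tight up to the error term.

The main open problem is to reduce this error term. The constant $M$ in Lemma~\ref{lem:cover} is exponential in a power of $1/\ep$, because the number of changes on which one vertex depends may grow by a constant factor in every round. A new idea therefore seems necessary to reach $\kappa\ge\alpha+n^{1-c}$, let alone $\kappa\ge(1+o(1))\alpha$ for digraphs of every order.

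For cycles with many swap vertices, it would be interesting to have a common strengthening of Theorems~\ref{thm:main} and~\ref{thm:all}. Adding $2a-1$ universal vertices to $a$ disjoint directed triangles, with $a\ge3$ odd, gives a digraph of even order with $\kappa=2\alpha-1$. It has no Hamilton cycle in which every vertex is a swap vertex. So the constant below would have to be at least $2$.

\begin{conjecture}
There is an absolute constant $C$ such that, for every $\ep>0$ and all large $n$, every $n$-vertex digraph $D$ with $\kappa(D)\ge C\alpha(D)+\ep n$ contains every orientation of a Hamilton cycle.
\end{conjecture}

By Lemma~\ref{lem:transfer}, it would be enough to embed every oriented Hamilton path with $o(n)$ defects.

\end{document}
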